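\documentclass[11pt,letterpaper]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}
\swapnumbers

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{ThmA}[Thm]{Theorem A}
\newtheorem{ThmB}[Thm]{Theorem B}
\newtheorem{ThmC}[Thm]{Theorem C}
\newtheorem{ThmD}[Thm]{Theorem D}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Def}[Thm]{Definition}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\newcommand{\rr}{\overline{r}}
\newcommand{\kk}{\overline{\kappa}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Db}{\overline{D}}
\newcommand{\Zb}{\overline{Z}}
\newcommand{\HH}{\mathrm{H}}

\begin{document}

\title{The Hanna Neumann inequality for free Lie algebras and free products of Lie algebras}
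\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Subalgebras of ranks $r,s\geq 1$ of a free Lie algebra, over any field, intersect in a subalgebra of rank at most $(r-1)(s-1)+1$. We prove this, show that the bound is attained for all $r$ and $s$, and extend it to a Kurosh rank for subalgebras of arbitrary free products of Lie algebras.

These results come from an inequality for tensor products of modules, which also holds for bi-orderable groups. It gives the strengthened Hanna Neumann inequality for top-degree $L^2$-Betti numbers in such groups. We also show that compressed subalgebras of free Lie algebras are inert in characteristic zero.
\end{abstract}

\section{Introduction}

For a free group, free Lie algebra or free module $H$, put $\rr(H)=\max\{0,\rank(H)-1\}$. In 1954 Howson \cite{Howson} showed that two finitely generated subgroups $H$ and $K$ of a free group $F$ have a finitely generated intersection, and Hanna Neumann \cite{HNeumann} then conjectured the best bound on its rank. In the stronger form due to Walter Neumann \cite{WNeumann}, the bound is
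\begin{equation}\label{eq:SHN}
\sum_{g\in H\backslash F/K}\rr(H^g\cap K)\leq \rr(H)\,\rr(K).
\end{equation}
It was proved independently by Friedman \cite{Friedman} and Mineyev \cite{Mineyev}. Dicks \cite{Dicks} reduced Mineyev's argument to counting certain edges, called bridges, in an ordered tree.

Antol\'in, Martino and Schwabrow \cite{AMS} used bridges to prove \eqref{eq:SHN} for the Kurosh rank in free products of right-orderable groups. Some condition on the factors is needed, since torsion forces a larger constant \cite{DI}. The inequality has also been proved for free pro-$p$ groups \cite{Jaikin17}, for non-solvable Demushkin groups \cite{JS} and for surface groups \cite{AJ}.

The question makes equal sense for Lie algebras, because of the following classical result; see \cite[Chapter 2]{Reutenauer}.

\begin{Thm}[Shirshov--Witt]
Every subalgebra of a free Lie algebra over a field is free.
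\end{Thm}

In 1977 Kukin \cite{Kukin} proved the analogue of Howson's theorem for free Lie algebras. We know of no earlier bound on the rank of the intersection that depends only on the two ranks. The usual tools are missing here. A Lie algebra has no tree to act on, and proper subalgebras of finite codimension in a non-abelian free Lie algebra have infinite rank. Our main result gives the exact bound.

\begin{ThmA}
Let $H$ and $K$ be subalgebras of a free Lie algebra over a field. Then
$$\rr(H\cap K)\leq \rr(H)\,\rr(K).$$
Over every field, and for all integers $r,s\geq 1$, equality holds for some subalgebras of ranks $r$ and $s$ of the free Lie algebra of rank two.
\end{ThmA}

For free products there is a further difficulty: Shirshov \cite{Shirshov} showed that the Kurosh subgroup theorem fails for Lie algebras. So the Kurosh rank cannot be read off from a decomposition of the subalgebra. However, the chain complex of the Bass--Serre tree has a Lie analogue, and in Section~\ref{sec:kr} we use it to define a reduced Kurosh rank $\kk(H)$. If $H\neq0$ is generated by its intersections with $c$ of the factors and $f$ further elements, then $\kk(H)\leq c+f-1$. If $H$ meets every factor trivially, then $H$ is free and $\kk(H)=\rr(H)$.

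\begin{ThmB}
Let $H$ and $K$ be subalgebras of a free product of arbitrary Lie algebras over a field. Then
$$\kk(H\cap K)\leq\kk(H)\,\kk(K).$$
In particular, if $H$ and $K$ are generated by $r\geq1$ and $s\geq 1$ elements, and $H\cap K$ meets every factor trivially, then $H\cap K$ is free of rank at most $(r-1)(s-1)+1$.
\end{ThmB}

\begin{Rem}
Ranks and dimensions take values in $\mathbb N\cup\{\infty\}$, and the product of $0$ and $\infty$ is read as $0$. Our proofs do not use Kukin's theorem, so they give a new proof of it.
\end{Rem}

Both theorems are deduced from a statement about all modules, Theorem~\ref{T:Main}. Let $R$ be the enveloping algebra of a Lie algebra over a field $k$, or the group algebra over $k$ of a bi-orderable group. Then $R$ lies in a skew field $D$, constructed by Cohn in the first case and by Malcev and Neumann in the second. For a left $R$-module $M$, put $\beta_n(M)=\dim_D\Tor^R_n(D,M)$. The following is another case of Theorem~\ref{T:Main}.

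\begin{ThmC}
Suppose that the trivial $R$-module $k$ has projective dimension at most $n$, where $n\geq1$. Then, for all left $R$-modules $M$ and $N$,
$$\beta_n(M\otimes_k N)\leq\beta_n(M)\,\beta_n(N).$$
\end{ThmC}

For a free group and two transitive permutation modules, this is \eqref{eq:SHN}. In Section~\ref{sec:cons} we apply it to free restricted Lie algebras, to submodules of free modules over free group algebras, and to top-degree $L^2$-Betti numbers.

Finally, call a finitely generated subalgebra $H$ of a free Lie algebra \emph{compressed} if $\rank(H)\leq\rank(K)$ for all subalgebras $K\supseteq H$, and \emph{inert} if $\rank(H\cap K)\leq\rank(K)$ for all subalgebras $K$. Dicks and Ventura \cite{DV} asked whether the two notions agree in free groups, and Jaikin-Zapirain \cite{Jaikin24} proved that they do.

\begin{ThmD}
A finitely generated subalgebra of a free Lie algebra over a field of characteristic zero is compressed if and only if it is inert.
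\end{ThmD}

The idea of treating an intersection as part of a tensor product is taken from \cite{Friedman} and \cite{Jaikin17}. Our count of leading terms is modelled on the bridges of \cite{Dicks} and \cite{AMS}, with sets of edges replaced by vector spaces over the residue field of $D$. In a tree, a bridge of a subtree is plainly a bridge of any larger subtree. The step that takes the place of this observation, and the main point of the paper, is Proposition~\ref{P:proj}.

\section{Kurosh rank}\label{sec:kr}

We fix a field $k$, over which unadorned tensor products are taken. Throughout, $R$ is either the enveloping algebra $U(L)$ of a Lie algebra $L$, or the group algebra $kG$ of a group $G$ with a total order invariant under multiplication on both sides. Modules are left modules unless we say otherwise.

The tensor product of two modules carries the diagonal action. If $W$ is a right module and $M$ is a left module, then $W\otimes M$ is a right module, with
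$$(w\otimes m)x=wx\otimes m-w\otimes xm\quad(x\in L),\qquad (w\otimes m)g=wg\otimes g^{-1}m\quad (g\in G).$$
Thus $(W\otimes N)\otimes M\cong W\otimes(M\otimes N)$. Tensoring a projective resolution of $k$ with $M$ gives a projective resolution of $M$, and so
\begin{equation}\label{eq:tor}
\Tor^R_*(W\otimes M,k)\cong\Tor_*^R(W,M).
\end{equation}
For a subalgebra $H$ of $L$ we write $M_H=R/RH$, and $\omega_H$ for the augmentation ideal of $U(H)$. By the Poincar\'e--Birkhoff--Witt theorem (PBW), $R$ is free over $U(H)$, and hence
\begin{equation}\label{eq:shapiro}
\Tor_*^R(W,M_H)\cong \HH_*(H;W).
\end{equation}

We next describe $D$. For $0\neq u\in U(L)$ let $|u|=2^{d}$, where $d$ is least such that $u$ is a linear combination of products of at most $d$ elements of $L$. Put $|0|=0$.

\begin{Thm}[Cohn \cite{Cohn61}; see also {\cite[Section 2.6]{CohnSF}} and \cite{Lichtman95}]\label{T:Cohn}
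The algebra $U(L)$ embeds in a skew field $D$ which is complete for a multiplicative ultrametric absolute value extending $|\cdot|$, and in which the fractions $ab^{-1}$, with $a,b\in U(L)$ and $b\neq0$, are dense.
\end{Thm}

In this case let $\OO=\{x\in D:|x|\leq1\}$ and $\mm=\{x\in D:|x|<1\}$. For $a,b\in U(L)$ we have
\begin{equation}\label{eq:comm}
|ab-ba|\leq\tfrac12|a||b|.
\end{equation}
By density, the group $D^\times/(1+\mm)$ is generated by the images of the non-zero elements of $U(L)$. By \eqref{eq:comm} it is therefore abelian.

When $R=kG$, let $D$ be the Malcev--Neumann skew field of formal sums $\sum a_gg$ with well-ordered support \cite[Section 2.4]{CohnSF}. Let $\OO$ and $\mm$ consist of the sums supported on $\{g\geq1\}$ and on $\{g>1\}$, respectively.

In both cases $k$ is central in $D$, and the following hold.
\begin{itemize}
\item[(V1)] A finite family in $D$, not all zero, can be multiplied on the left by an element of $D$ so that all its members lie in $\OO$ and one of them is $1$.
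\item[(V2)] The residue ring $\Db=\OO/\mm$ is a commutative field containing $k$.
\end{itemize}

\begin{Def}[Cycles]\label{def:nu}
Let $\partial\colon P\to C$ be a homomorphism of $R$-modules, with $P$ free. For a module $M$, let
$$Z(M)=\ker\big((D\otimes M)\otimes_RP\to(D\otimes M)\otimes_RC\big).$$
This is a left vector space over $D$, and we put $\nu_\partial(M)=\dim_DZ(M)$.
\end{Def}

Since $P$ is free, an inclusion $M'\subseteq M$ induces an inclusion $Z(M')\subseteq Z(M)$. Hence
\begin{equation}\label{eq:mono}
\nu_\partial(M')\leq\nu_\partial(M)\quad\text{whenever } M'\subseteq M.
\end{equation}

For the rest of this section, $L=\ast_{i\in I}L_i$ is a free product of Lie algebras. Then $R$ is the coproduct of the algebras $U(L_i)$. It has a basis consisting of the products of non-empty PBW monomials of the factors in which neighbouring monomials come from different factors. In particular $\omega_L=\bigoplus_iRL_i$. Put
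$$P=\bigoplus_{i\in I}R,\qquad C=R\oplus\bigoplus_{i\in I}R/RL_i,\qquad \partial\big((u_i)_i\big)=\Big(-\sum_iu_i,\ (u_i+RL_i)_i\Big).$$
The decomposition of $\omega_L$ says that
\begin{equation}\label{eq:tree}
0\to P\xrightarrow{\ \partial\ }C\to k\to0
\end{equation}
is exact.

\begin{Def}[Kurosh rank]
The \emph{reduced Kurosh rank} of a subalgebra $H$ of $\ast_{i\in I}L_i$ is $\kk(H)=\nu_\partial(M_H)$, where $\partial$ is the map in \eqref{eq:tree}.
\end{Def}

\begin{Rem}
For a free product of groups, the analogue of \eqref{eq:tree} is the chain complex of a Bass--Serre tree. After tensoring with $D$ over a subgroup, each orbit of edges and each free orbit of vertices contributes one dimension, and the other vertices contribute nothing. This is the count that defines the Kurosh rank in \cite{AMS}.
\end{Rem}

\begin{Thm}\label{T:kappa}
Let $H$ be a subalgebra of $L=\ast_{i\in I}L_i$.
\begin{enumerate}
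\item[(i)] If $H\neq0$ is generated by $c$ of the subalgebras $H\cap L_i$ together with $f$ elements, then $\kk(H)\leq c+f-1$.
\item[(ii)] If every $L_i$ is finite-dimensional and $H$ is a free product of $c\geq1$ non-zero finite-dimensional algebras, then $\kk(H)=c-1$.
\item[(iii)] If $H\cap L_i=0$ for every $i$, then $H$ is free and $\kk(H)=\rr(H)$.
\end{enumerate}
\end{Thm}

\begin{proof}
Put $Y=D\otimes M_H$ and apply $\Tor^R_*(Y,-)$ to \eqref{eq:tree}. This gives an exact sequence
\begin{equation}\label{eq:MV}
\bigoplus_i\HH_1(L_i;Y)\to\HH_1(L;Y)\to Z(M_H)\to0.
\end{equation}
By \eqref{eq:tor} and \eqref{eq:shapiro}, we have $\HH_1(L_i;Y)\cong\Tor_1^{U(L_i)}(D,M_H)$ and
\begin{equation}\label{eq:H1}
\HH_1(L;Y)\cong\HH_1(H;D)=\ker(D\otimes_{U(H)}\omega_H\to D).
\end{equation}
The last map is onto if $H\neq0$. If $H=0$, we get $\kk(H)=0$.

(i) Let $H_i=H\cap L_i$. The isomorphism \eqref{eq:H1} is induced by $H\subseteq L$ and $x\mapsto x\otimes1$, so the map $\HH_1(H_i;D)\to \HH_1(L;Y)$ factors through $\HH_1(L_i;Y)$. Let $Q$ be the quotient of $D\otimes_{U(H)}\omega_H$ by the images of all the $\HH_1(H_i;D)$. By \eqref{eq:MV}, $Z(M_H)$ is a quotient of the kernel of the surjection $Q\to D$. Now $\HH_1(H_i;D)$ has codimension at most one in $D\otimes_{U(H_i)}\omega_{H_i}$, and generators of $H$ generate $\omega_H$ as a left ideal. Hence $\dim_DQ\leq c+f$.

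(ii) The enveloping algebra of a finite-dimensional subalgebra $A$ of $L$ is a noetherian domain. So $D$ is a vector space over its Ore field of fractions, and is flat over $U(A)$. Taking $A=L_i$, we see that the first term of \eqref{eq:MV} vanishes. Flatness also gives $D\otimes_{U(A)}\omega_A\cong D$ for $A\neq0$. Applying this to the free factors of $H$ shows that $D\otimes_{U(H)}\omega_H$ has dimension $c$, and \eqref{eq:H1} gives the result.

(iii) Choose an ordered basis of $L$ that begins with a basis of $L_i$ and ends with a basis of $H$. Then PBW shows that $M_H$ is free over $U(L_i)$. So the first term of \eqref{eq:MV} again vanishes, and $\kk(H)=\rr(H)$ will follow from \eqref{eq:H1} once $H$ is known to be free. From \eqref{eq:tree} we also get
\begin{equation}\label{eq:H2}
\HH_2(H;k)\cong\HH_2(L;M_H)\cong\bigoplus_i\HH_2(L_i;M_H)=0.
\end{equation}

Freeness follows by a standard filtration argument. Filter $L$ and $U(L)$ by length, giving the elements of the factors length one. Let $L^\flat$ be the free product of the vector spaces $L_i$, viewed as abelian Lie algebras in degree one. There is a natural surjection $L^\flat\to\gr L$. The basis described above shows that $U(L^\flat)\to\gr U(L)$ is bijective, so $L^\flat\cong\gr L$.

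The graded subalgebra $\gr H$ of $L^\flat$ has degree-one part $H\cap\bigoplus_iL_i$, so it meets every factor trivially. By \eqref{eq:H2}, applied in $L^\flat$, we have $\HH_2(\gr H;k)=0$. By Hopf's formula, a positively graded Lie algebra with this property is free on homogeneous generators. Lift these to $H$. The lifts generate $H$, by induction on length. They do so freely, since the part of highest weight of a relation among them would be a relation in $\gr H$.
\end{proof}

\section{Main Argument}

We first compare the right module $D\otimes N$ with a direct sum of copies of $D$. The following lemma is a form of the universal property of microlocalisation, and we include a proof.

\begin{Lem}\label{L:ext}
Let $R=U(L)$, and let $W$ be a right $R$-module which is complete for an ultrametric norm. Suppose that every non-zero $u\in R$ acts bijectively on $W$, with $\|wu\|=\|w\||u|$ for all $w$. Then for each $w\in W$ there is a continuous homomorphism of right $R$-modules $\theta_w\colon D\to W$ such that $\theta_w(ab^{-1})=(wa)b^{-1}$. Here $b^{-1}$ acts on $W$ as the inverse of $b$.
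\end{Lem}

\begin{proof}
A formal sum $\xi=\sum_{i=1}^na_ib_i^{-1}c_i$, with $a_i,b_i,c_i\in R$ and $b_i\neq0$, defines both an element of $D$ and an operator on $W$. We claim that
\begin{equation}\label{eq:iso}
\|w\xi\|=\|w\||\xi|.
\end{equation}

Let $\varepsilon>0$. There are $s_1,\dots,s_n\in R$ and $0\neq t\in R$ such that $|c_it-b_is_i|\leq\varepsilon|t|$ for all $i$. Indeed, suppose this has been arranged for $i<n$. Choose a fraction $s_n(t')^{-1}$ within $\varepsilon|t|/|b_n|$ of $b_n^{-1}c_nt$. Then replace $t$ by $tt'$, and $s_i$ by $s_it'$ for $i<n$.

Put $u=\sum a_is_i$ and $A=\max_i|a_i|/|b_i|$. The identity
$$\xi t=u+\sum_ia_ib_i^{-1}(c_it-b_is_i)$$
holds both in $D$ and for operators on $W$. Hence $|\xi t-u|\leq A\varepsilon|t|$ and $\|w\xi t-wu\|\leq A\varepsilon|t|\|w\|$. Since $\|wu\|=\|w\||u|$, division by $|t|$ shows that the two sides of \eqref{eq:iso} differ by at most $2A\varepsilon\|w\|$. This proves the claim.

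By \eqref{eq:iso}, the vector $w\xi$ depends only on the value of $\xi$ in $D$. These values form a dense right $R$-submodule of $D$, on which $\xi\mapsto w\xi$ is $R$-linear and Lipschitz. It extends to $D$ by continuity.
\end{proof}

\begin{Prop}\label{P:proj}
Let $R$ be $U(L)$ or $kG$, and let $N$ be an $R$-module with $k$-basis $(n_j)$. There are homomorphisms of right $R$-modules $\pi_j\colon D\otimes N\to D$, whose kernels have zero intersection, such that
$$\pi_j\Big(\sum_lx_l\otimes n_l\Big)\in x_j+\mm\qquad\text{whenever all the $x_l$ lie in $\OO$.}$$
\end{Prop}

\begin{proof}
For $R=kG$, let $\lambda_j$ be the coordinate functionals on $N$, and put
$$\pi_j\Big(\big(\sum_ga_gg\big)\otimes n\Big)=\sum_ga_g\lambda_j(gn)\,g.$$
This is right $G$-linear, and it does not enlarge supports. The coefficient of $g=1$ gives the congruence. The kernels have zero intersection because each $g$ acts invertibly on $N$.

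Now let $R=U(L)$. Let $W$ be the completion of $D\otimes N$ for the norm $\|\sum x_j\otimes n_j\|=\max|x_j|$. Its elements are the families $(x_j)$ in $D$ that tend to zero. Write $w\ast x$ for the result of multiplying each coordinate of $w$ on the right by $x\in D$.

An element $x\in L$ acts on $D\otimes N$ as $w\mapsto w\ast x-(1\otimes x)w$. The operator $1\otimes x$ has a matrix with entries in $k$, so it does not increase norms. Hence the action of $R$ extends to $W$. Expanding products of elements of $L$, we find that
\begin{equation}\label{eq:close}
\|wu-w\ast u\|\leq\tfrac12\|w\||u|\qquad(u\in R).
\end{equation}
So for $u\neq0$ the operator $w\mapsto(wu)\ast u^{-1}$ differs from the identity by an operator of norm at most $\frac12$. It is therefore an isometry, and the geometric series shows that it is bijective. Thus Lemma~\ref{L:ext} applies to $W$.

Applying \eqref{eq:close} to $wb^{-1}$ and $b$ gives $\|wb^{-1}-w\ast b^{-1}\|\leq\frac12\|w\|/|b|$. Together with \eqref{eq:close}, this yields
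\begin{equation}\label{eq:close2}
\|\theta_w(x)-w\ast x\|\leq\tfrac12\|w\||x|
\end{equation}
for all fractions $x=ab^{-1}$, and then for all $x\in D$ by continuity. Define
$$\Theta\colon W\to W,\qquad\Theta\big((x_j)_j\big)=\sum_j\theta_{1\otimes n_j}(x_j).$$
By \eqref{eq:close2} the sum converges, and $\|\Theta(w)-w\|\leq\frac12\|w\|$. As before, $\Theta$ is a bijective isometry, and so $\|\Theta^{-1}(w)-w\|\leq\frac12\|w\|$ as well. Moreover $\Theta(w\ast u)=\Theta(w)u$ for $u\in R$. The coordinates $\pi_j$ of $\Theta^{-1}$, restricted to $D\otimes N$, have all the required properties.
\end{proof}

We now fix a map $\partial\colon P\to C$ as in Definition~\ref{def:nu}, and a well-ordered basis $E$ of $P$. Then $Z(M)$ is a subspace of $\bigoplus_{e\in E}D\otimes M$.

\begin{Def}[Bridges]
An element of $Z(M)$ is \emph{integral} if it lies in $\bigoplus_E\OO\otimes M$. The reductions modulo $\mm$ of the integral elements form a $\Db$-subspace $\Zb(M)$ of $\bigoplus_E\Db\otimes M$.

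For $e\in E$, consider the elements of $\Zb(M)$ whose coordinates at all $f>e$ vanish. Their coordinates at $e$ form a $\Db$-subspace $B_e(M)$ of $\Db\otimes M$, which we call the space of \emph{$M$-bridges} at $e$.
\end{Def}

We need two facts: bridges compute $\nu_\partial$, and the bridges of a tensor product come from bridges of the factors.

\begin{Prop}\label{P:count}
For every module $M$, we have $\nu_\partial(M)=\sum_{e\in E}\dim_{\Db}B_e(M)$.
\end{Prop}

\begin{proof}
The spaces $B_e(M)$ are the successive quotients of a well-ordered filtration of $\Zb(M)$. So it suffices to show that $\dim_{\Db}\Zb(M)=\dim_DZ(M)$.

By (V1), a non-trivial linear relation among integral elements can be scaled so that it reduces to a non-trivial relation modulo $\mm$. Hence $\dim_{\Db}\Zb(M)\leq\dim_DZ(M)$.

Conversely, suppose that $\dim_DZ(M)\geq d$, with $d$ finite. Choose a $k$-basis of $M$, so that elements of $Z(M)$ have scalar coordinates. By (V1) there is an integral $z_1\in Z(M)$ with some coordinate equal to $1$. Pass to the hyperplane of $Z(M)$ on which that coordinate vanishes, and repeat. We obtain integral elements $z_1,\dots,z_d$ whose coordinates contain a unitriangular $d\times d$ matrix. Their reductions are linearly independent.
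\end{proof}

By (V2), we may identify $\Db\otimes M\otimes N$ with $(\Db\otimes M)\otimes_{\Db}(\Db\otimes N)$.

\begin{Prop}\label{P:bridges}
For all modules $M,N$ and all $e\in E$,
$$B_e(M\otimes N)\subseteq B_e(M)\otimes_{\Db}B_e(N).$$
\end{Prop}

\begin{proof}
Take $(n_j)$ and $\pi_j$ as in Proposition~\ref{P:proj}. The map
$$\pi_j\otimes1\colon D\otimes(M\otimes N)\cong(D\otimes N)\otimes M\to D\otimes M$$
is a homomorphism of right $R$-modules. Applied to each coordinate in $E$, it therefore sends $Z(M\otimes N)$ into $Z(M)$.

Let $z\in Z(M\otimes N)$ be integral, and write its reduction as $\overline z=\sum_j\overline z_j\otimes n_j$, with $\overline z_j\in\bigoplus_E\Db\otimes M$. By Proposition~\ref{P:proj}, the element $(\pi_j\otimes1)(z)$ is integral and reduces to $\overline z_j$. Hence $\overline z_j\in\Zb(M)$. If $\overline z$ vanishes at all $f>e$, then so does every $\overline z_j$. This shows that
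$$B_e(M\otimes N)\subseteq B_e(M)\otimes_{\Db}(\Db\otimes N).$$
Exchanging $M$ and $N$ gives $B_e(M\otimes N)\subseteq(\Db\otimes M)\otimes_{\Db}B_e(N)$. Since $\Db$ is a commutative field, the two right-hand sides intersect in $B_e(M)\otimes_{\Db}B_e(N)$.
\end{proof}

Combining the last two propositions gives the general inequality.

\begin{Thm}\label{T:Main}
Let $R$ be the enveloping algebra of a Lie algebra or the group algebra of a bi-orderable group. Let $\partial\colon P\to C$ be any homomorphism of $R$-modules with $P$ free. Then, for all $R$-modules $M$ and $N$,
$$\nu_\partial(M\otimes N)\leq\sum_{e\in E}\dim_{\Db}B_e(M)\cdot\dim_{\Db}B_e(N)\leq\nu_\partial(M)\,\nu_\partial(N).$$
\end{Thm}

\begin{proof}[Proof of Theorem C]
Let $0\to P_n\xrightarrow{d}P_{n-1}\to\dots\to P_0$ be a projective resolution of $k$. Choose $Q$ with $P_n\oplus Q$ free, and let $\partial=d\oplus1_Q$. Then $Z(M)=\Tor_n^R(D\otimes M,k)$. So $\nu_\partial=\beta_n$ by \eqref{eq:tor}, and Theorem~\ref{T:Main} applies.
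\end{proof}

\begin{proof}[Proof of Theorem B]
Consider the homomorphism
\begin{equation}\label{eq:diag}
M_{H\cap K}\to M_H\otimes M_K,\qquad u\cdot 1\mapsto u(1\otimes1).
\end{equation}
It respects the PBW filtrations, and the graded space associated with $M_H$ is the symmetric algebra $S(L/H)$. The associated graded map is the map
$$S\big(L/(H\cap K)\big)\to S(L/H\oplus L/K)=S(L/H)\otimes S(L/K)$$
induced by the diagonal embedding of $L/(H\cap K)$ in $L/H\oplus L/K$. This is injective, and hence so is \eqref{eq:diag}. With $\partial$ as in \eqref{eq:tree}, inequality \eqref{eq:mono} and Theorem~\ref{T:Main} give
$$\kk(H\cap K)\leq\nu_\partial(M_H\otimes M_K)\leq\kk(H)\,\kk(K).$$
The last assertion follows from parts (i) and (iii) of Theorem~\ref{T:kappa}.
\end{proof}

\begin{proof}[Proof of Theorem A]
A free Lie algebra is a free product of one-dimensional algebras, and so is each of its subalgebras. By Theorem~\ref{T:kappa}(ii) we have $\kk=\rr$, so the inequality is a case of Theorem~B.

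We turn to equality. If $r=1$ or $s=1$, take one subalgebra inside the other. So let $r,s\geq2$. We use Lazard's elimination theorem \cite{Reutenauer}: in the free Lie algebra on $\{t\}\sqcup V$, the ideal generated by $V$ is free on the elements $(\ad t)^iv$, for $i\geq0$ and $v\in V$.

Let $L$ be free on $x,y$. The ideal $A$ generated by $y$ is free on the elements $y_i=(\ad x)^iy$. Let $A_i=\langle y_0,\dots,y_i\rangle$. The elements $v_j=(\ad y_1)^jy_0$, for $j\geq0$, lie in $A_1$ and form a free family. Put
$$t=x+v_1,\qquad H=A_{r-1},\qquad K=\langle t,v_0\rangle\ \text{ if } s=2,\qquad K=\langle t,v_0,v_2,\dots,v_{s-1}\rangle\ \text{ if } s>2.$$
The highest homogeneous components of the generators of $K$ are $v_0,\dots,v_{s-1}$. So these generators are free, and $K$ has rank $s$. Clearly $H$ has rank $r$.

Since $t\notin A$, the algebra $K\cap A$ is the ideal of $K$ generated by the $v_j$ with $j\neq1$ and $j<s$. It is thus free on the corresponding elements $(\ad t)^iv_j$. Now $\ad t$ maps $A_i$ into $A_{i+1}$, because $\ad x$ does and $v_1\in A_1$. Hence $H$ contains
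$$(\ad t)^iv_0\quad(0\leq i\leq r-1),\qquad(\ad t)^iv_j\quad(0\leq i\leq r-2,\ \ 2\leq j\leq s-1).$$
There are $r+(r-1)(s-2)=(r-1)(s-1)+1$ of these elements. They are linearly independent in the abelianisation of $K\cap A$, and therefore in that of its subalgebra $H\cap K$. So $\rr(H\cap K)\geq(r-1)(s-1)$.
\end{proof}

\section{Further consequences}\label{sec:cons}

If $R$ is a free associative algebra or the group algebra of a free group, then submodules of free $R$-modules are free \cite{CohnFIR}. So Theorem~C applies with $n=1$. For a submodule $J$ of $R^d$, let $\rho(J)\leq d$ be the dimension of its $D$-span in $D^d$. The long exact sequence of $\Tor$ gives
\begin{equation}\label{eq:beta}
\beta_1(R^d/J)=\rank(J)-\rho(J).
\end{equation}
For $d=1$ this number is $\rr(J)$.

\begin{Cor}
Restricted subalgebras $H$ and $K$ of a free restricted Lie algebra satisfy $\rr(H\cap K)\leq\rr(H)\,\rr(K)$, where ranks are those of free restricted Lie algebras.
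\end{Cor}

\begin{proof}
Restricted subalgebras are free by Witt's theorem \cite{Witt}. The restricted enveloping algebra $R$ of the ambient algebra is free associative on primitive generators. As a Hopf algebra it is thus the enveloping algebra of a free Lie algebra. By the restricted PBW theorem, $RH$ is a free module of rank $\rank(H)$, so $\beta_1(R/RH)=\rr(H)$. The map \eqref{eq:diag} is injective as before, with truncated symmetric algebras in place of symmetric algebras. Now apply \eqref{eq:mono} and Theorem~C.
\end{proof}

Shomroni and Ta Shma \cite{ST} have proposed a Hanna Neumann conjecture over fields. The next corollary is an inequality of that kind. Taking $J$ to be the left ideal generated by $\{g-1:g\in K\}$ recovers the original one.

\begin{Cor}
Let $H$ be a subgroup of a free group $F$, and let $J$ be a submodule of $(kF)^d$. Then
$$\rank_{kH}\big(J\cap(kH)^d\big)-d\leq\rr(H)\big(\rank(J)-\rho(J)\big).$$
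In particular, $\rr(J\cap kH)\leq\rr(H)\,\rr(J)$ for every left ideal $J$ of $kF$.
\end{Cor}

\begin{proof}
Put $J'=J\cap(kH)^d$ and $M=(kF)^d/J$. Inducing the inclusion $(kH)^d/J'\subseteq M$ from $H$ to $F$ embeds $(kF)^d/(kF)J'$ in $k[F/H]\otimes M$. The module $(kF)J'$ is free of the same rank as $J'$, and $\beta_1(k[F/H])=\rr(H)$. The result follows from \eqref{eq:mono}, \eqref{eq:beta} and Theorem~C.
\end{proof}

Mineyev \cite{Mineyev} proved submultiplicativity for complexes of any dimension under a hypothesis that he calls the deep-fall property. For top-degree homology of bi-orderable groups, no such hypothesis is needed.

\begin{Cor}
Let $G$ be a countable bi-orderable group of rational cohomological dimension at most $n$, where $n\geq1$. Then, for all subgroups $H$ and $K$,
$$\sum_{g\in H\backslash G/K}b_n^{(2)}(H^g\cap K)\leq b_n^{(2)}(H)\,b_n^{(2)}(K).$$
\end{Cor}

\begin{proof}
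Take $k=\mathbb Q$. The division closure of $\mathbb QH$ in $D$ is Hughes-free. So is the Linnell skew field of $H$, which computes its $L^2$-Betti numbers \cite{JL}. The two are isomorphic over $\mathbb QH$ by Hughes' uniqueness theorem \cite{Hughes}. Hence $\beta_n(\mathbb Q[G/H])=\dim_D\HH_n(H;D)=b_n^{(2)}(H)$ for every subgroup $H$. Now apply Theorem~C to
\[
\mathbb Q[G/H]\otimes\mathbb Q[G/K]\cong\bigoplus_{g\in H\backslash G/K}\mathbb Q[G/(H^g\cap K)].\qedhere
\]
\end{proof}

\begin{Rem}
For groups, our argument uses the Malcev--Neumann skew field. So it does not reach all the right-orderable groups treated in \cite{AMS}.
\end{Rem}

It remains to prove Theorem~D. We use two further published results.
\begin{itemize}
\item[(F1)] If $L$ is free, then the skew subfield of $D$ generated by $R=U(L)$ is the universal field of fractions of $R$ \cite{Lichtman00}. This is a universal localisation of $R$, so its first $\Tor$ with itself vanishes \cite{BD}. Since $D$ is a vector space over it on each side, $\Tor_1^R(D,D)=0$.
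\item[(F2)] In a cocommutative Hopf algebra, every left ideal which is a coideal is generated by the augmentation ideal of a Hopf subalgebra \cite{Newman}. In characteristic zero, the Hopf subalgebras of $U(L)$ are the algebras $U(H')$ with $H'$ a subalgebra of $L$.
\end{itemize}
As in \cite{AJ} and \cite{Jaikin24}, the proof passes through linear independence over $D$. The step that differs is showing that the left ideal $T$ below comes from a subalgebra. Here this is done with Proposition~\ref{P:proj}.

\begin{proof}[Proof of Theorem D]
Inert subalgebras are clearly compressed. Let $H$ be compressed in the free Lie algebra $L$, and put $X=\omega_L/RH$. We use repeatedly that $\Tor_1$ preserves injections over a free associative algebra, since $\Tor_2$ vanishes.

We first show that
\begin{equation}\label{eq:indep}
D\otimes_RRH\to D\otimes_R\omega_L\quad\text{is injective.}
\end{equation}
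Let $T\supseteq RH$ be the kernel of $\omega_L\to D\otimes_RX$. Put $X'=\omega_L/T$ and $M'=R/T$. Then $X'$ embeds in a direct sum of copies of $D$, so $\Tor_1^R(D,X')=0$ by (F1). Hence the map $D\otimes_R(T/RH)\to D\otimes_RX$ is injective. It is also zero, by the definition of $T$. Thus
\begin{equation}\label{eq:torsion}
D\otimes_R(T/RH)=0,
\end{equation}
and $T/RH$ has no non-zero homomorphism to $D$.

Left fractions are dense in $D$, as one sees by iterating the identity $ab^{-1}=b^{-1}a+b^{-1}[b,a]b^{-1}$ and using \eqref{eq:comm}. So the proof of Proposition~\ref{P:proj} works with left and right exchanged. It shows that homomorphisms to $D$ separate the points of the left module $D\otimes M'$, and hence those of $X'\otimes M'$. They also separate the points of $X'$. The kernel $W$ of the augmentation $M'\otimes M'\to k$ sits in an exact sequence
$$0\to X'\otimes M'\to W\to X'\to0.$$
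Therefore $T/RH$ has no non-zero homomorphism to $W$.

The homomorphism $R\to M'\otimes M'$ given by $u\mapsto u(1\otimes1)$ kills $RH$ and sends $\omega_L$ into $W$. So it kills $T$, which means that $T$ is a coideal. By (F2), $T=RH'$ for some subalgebra $H'$, and $H\subseteq T\cap L=H'$ by PBW. By \eqref{eq:torsion}, the map $D\otimes_RRH\to D\otimes_RT$ is onto. These spaces have dimensions $\rank(H)$ and $\rank(H')$, and $H$ is compressed, so the map is bijective. Finally, $D\otimes_RT\to D\otimes_R\omega_L$ is injective because $\Tor_1^R(D,X')=0$. This proves \eqref{eq:indep}.

Now let $\partial$ be the inclusion of free modules $RH\subseteq\omega_L$, so that $Z(M)=\Tor_1^R(D\otimes M,X)$. By \eqref{eq:indep} we have $\nu_\partial(k)=0$. Theorem~\ref{T:Main} then gives $\nu_\partial(M)=\nu_\partial(k\otimes M)=0$ for every module $M$. For any subalgebra $K$, it follows from \eqref{eq:tor} and \eqref{eq:shapiro} that
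$$\Tor_1^{U(K)}(D,X)\cong\Tor_1^R(D\otimes X,M_K)\cong\Tor_1^R(D\otimes M_K,X)=0.$$
Let $J=U(K)(H\cap K)$. By PBW, the $U(K)$-module $\omega_K/J$ embeds in $X$, so $\Tor_1^{U(K)}(D,\omega_K/J)=0$. Hence $D\otimes_{U(K)}J$ embeds in $D\otimes_{U(K)}\omega_K$. Comparing dimensions gives $\rank(H\cap K)\leq\rank(K)$.
\end{proof}

\begin{Rem}
Retracts are compressed, and the intersection of two inert subalgebras is inert. So in a finitely generated free Lie algebra of characteristic zero, retracts are inert, and the intersection of two compressed subalgebras is compressed.
\end{Rem}

\end{document}
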